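\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rd}{\,{\rm d}}

\title{An explicit counterexample to Morris's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Feinstein's theorem that $R(X)$ can
fail to be weakly amenable even though all of its bounded point derivations
vanish. The set $X$ is a classical Swiss cheese given by a formula, and the
proof rests on the residue theorem and a count of lattice points.
\end{abstract}

\section{Introduction}

Following Bade, Curtis and Dales \cite{BCD}, we call a commutative Banach
algebra {\it weakly amenable} when every continuous derivation from it into a
commutative Banach bimodule is zero. In particular, the bounded point
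derivations on such an algebra all vanish. S.E. Morris conjectured that the
converse holds for the uniform algebras $R(X)$, and Feinstein \cite{F}
disproved this. Later counterexamples have further properties: Heath's is
regular \cite{He}, Izzo's is strongly regular \cite{I}, and that of Feinstein,
Morley and Yang \cite{FMY} comes from a {\it classical} Swiss cheese. The last
condition means that the deleted discs have finite sum of radii, and that their
closures are pairwise disjoint and miss the outer circle.

\medskip\noindent
{\bf Notation.} We write $\Delta(a,r)$ for the open disc with centre $a$ and
radius $r$, $\overline\Delta$ for the closed unit disc, $\T$ for the unit circle
and $\Z[i]$ for the Gaussian integers. If $X$ is a compact plane set, then
$|f|_X$ is the supremum of $|f|$ on $X$, $R_0(X)$ is the algebra of rational
functions having no pole in $X$, and $R(X)$ is its closure in $C(X)$. The
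characters of $R(X)$ are the evaluations at points of $X$. A {\it point
derivation} at $x\in X$ is a linear functional $d$ on $R(X)$ satisfying
$d(fg)=f(x)d(g)+g(x)d(f)$.

\medskip
Our aim is a simple proof of the following result. Apart from its last
sentence, it is \cite[Theorem 1.1]{F}.

\begin{theorem}\label{main}
Let $C>0$. One can remove countably many open discs from $\overline\Delta$ so
that the remaining compact set $X$ contains $\T$, every bounded point derivation
on $R(X)$ is zero, and
\begin{equation}\label{bound}
\left|\int_\T f'(z)g(z)\rd z\right|\le C\,|f|_X\,|g|_X
\qquad (f,g\in R_0(X)).
\end{equation}
Moreover, $X$ may be taken to be a classical Swiss cheese.
\end{theorem}

As in \cite{F}, this refutes the conjecture. By (\ref{bound}) and the product
rule, the formula $D(f)(g)=\int_\T f'g\rd z$ extends to a continuous derivation
$D$ from $R(X)$ into its dual module. Our set $X$ omits the origin, and
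$D(z)(1/z)=2\pi i$, so $D\ne0$.

The proof in \cite{F} applies a theorem of Wermer \cite{W} to each of a sequence
of discs exhausting the open unit disc, and combines the results by means of
Hallstrom's analytic capacity criterion \cite{Ha}. The deleted discs may
overlap, so (\ref{bound}) is obtained by approximating $X$ from outside and
applying Cauchy's and Fubini's theorems on contours made of arcs (see
\cite[Section 1]{FH} for the difficulty of justifying such contours). Wermer's
theorem is itself proved by an induction, described in \cite[Section 4.1]{FMY}.
At each step a fine lattice of small discs is fitted into what remains of the
set, and two sums over this perforated lattice are estimated.

We quote none of these results, but we borrow two ideas. The use of discs of
radius $\varepsilon/n^2$ on a lattice of mesh $1/n$, and the comparison of
$\sum|z-a|^{-2}$ with $\sum|z-a|^{-1}$ over their centres, are Wermer's.
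Controlling (\ref{bound}) by $\sum r/s^2$, where $r$ is the radius of a deleted
disc and $s$ its distance from $\T$, is Feinstein's idea. The simplification
comes from deleting all the lattices at once, with no attempt to avoid earlier
discs. There is then no induction or localization, and both sums are estimated
by a single count. Divisibility by $3$ shows that no two boundary circles meet,
and (\ref{bound}) can then be read off from Laurent coefficients.

\section{Construction of the lattice cheese}

Given $C>0$, fix an integer $K\ge3$ so large that
\begin{equation}\label{K}
\frac{16\pi}{3}\sum_{k\ge K}k^22^{-k}\le C .
\end{equation}
For $k\ge K$ put
\[
n_k=2^{3^k},\qquad r_k=\frac{1}{3\cdot2^k\,n_k^2},\qquad
A_k=\Bigl\{a\in n_k^{-1}\Z[i]:|a|\le1-\frac2k\Bigr\}.
\]
We call the discs $\Delta(a,r_k)$ with $a\in A_k$ the {\it holes of level $k$},
and we set
\[
X=\overline\Delta\setminus\bigcup_{k\ge K}\ \bigcup_{a\in A_k}\Delta(a,r_k).
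\]
Since $r_k<1/k$, the holes of level $k$ lie in $\Delta(0,1-1/k)$. Thus
$\T\subseteq X$. There are fewer than $4n_k^2$ holes of level $k$, so their
radii add up to less than $\frac43\,2^{-k}$.

Call a hole {\it maximal} if it lies in no other hole. Only finitely many holes
are larger than a given one, so every hole lies in a maximal hole. Our first
lemma is the reason for the factor $3$ in $r_k$.

\begin{lemma}\label{nested}
The maximal holes have pairwise disjoint closures, and their boundaries lie
in $X$.
\end{lemma}

\begin{proof}
We show that the boundary circles of distinct holes never meet. For two holes of
the same level $k$ this holds because $1/n_k>2r_k$. For holes $\Delta(c,r_j)$
and $\Delta(a,r_k)$ with $j<k$, consider
\[
N=9n_k^2\bigl(|a-c|^2-r_j^2\bigr)=9\,|n_ka-n_kc|^2-(3n_kr_j)^2 .
\]
Here $n_ka-n_kc\in\Z[i]$, since $n_j$ divides $n_k$, and
$3n_kr_j=2^{3^k-2\cdot3^j-j}$ is a power of $2$ with positive exponent. So $N$
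is an integer not divisible by $3$, and $|N|\ge1$. If the two circles met, we
would have $\bigl||a-c|-r_j\bigr|\le r_k$ and $|a-c|+r_j\le2r_j+r_k\le1$. This
would give $|N|\le9n_k^2r_k=3\cdot2^{-k}<1$, a contradiction.

Hence any two holes are nested or have disjoint closures, which proves the first
assertion. The boundary of a maximal hole therefore meets no maximal hole, and
so meets no hole at all.
\end{proof}

We can now estimate the integral.

\begin{lemma}\label{integral}
Inequality {\rm(\ref{bound})} holds for all $f,g\in R_0(X)$.
\end{lemma}

\begin{proof}
Let $\sum f_mz^m$ and $\sum g_mz^m$ be the Laurent series of $f$ and $g$ on an
annulus containing $\T$. Termwise integration gives
\begin{equation}\label{laurent}
\frac1{2\pi i}\int_\T f'(z)g(z)\rd z=\sum_{m\ge1}m\,(f_mg_{-m}-f_{-m}g_m).
\end{equation}
Let $m\ge1$. Since $\T\subseteq X$, we have $|f_m|\le|f|_X$. Each pole of $f$ in
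$\overline\Delta$ lies in exactly one maximal hole, so by the residue theorem
\[
f_{-m}=\frac1{2\pi i}\int_\T z^{m-1}f(z)\rd z
=\sum_{U}\frac1{2\pi i}\int_{\partial U}z^{m-1}f(z)\rd z,
\]
where $U$ runs over the finitely many maximal holes containing a pole. As
$\partial U\subseteq X$, a hole $U$ of level $k$ contributes at most
$r_k(1-1/k)^{m-1}|f|_X$ in modulus. Therefore
\[
\sum_{m\ge1}m|f_{-m}|
\le\frac43|f|_X\sum_{k\ge K}2^{-k}\sum_{m\ge1}m\Bigl(1-\frac1k\Bigr)^{m-1}
=\frac43|f|_X\sum_{k\ge K}k^22^{-k}\le\frac{C}{4\pi}|f|_X ,
\]
by (\ref{K}). The same bounds hold for $g$, and (\ref{bound}) follows from
(\ref{laurent}).
\end{proof}

The last lemma disposes of the point derivations. It works because $\log n_k$
grows faster than $2^k$.

\begin{lemma}\label{unbounded}
For each $x\in X$, the ratio $|f'(x)|/|f|_X$ is unbounded as $f$ ranges over the
non-zero elements of $R_0(X)$.
\end{lemma}

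\begin{proof}
If $|x|=1$, the functions $z^m$ suffice. Otherwise put $t=(1-|x|)/6>0$, take any
$k\ge K$ with $2/k\le3t$, and write $n=n_k$. The points of $A_k$ are not in $X$,
so
\[
f(z)=\sum_{a\in A_k}\frac{(x-a)^2}{|x-a|^2}\cdot\frac1{z-a}
\]
defines a function in $R_0(X)$. It satisfies
\[
|f(z)|\le\sum_{a\in A_k}\frac1{|z-a|}\quad(z\in X),
\qquad\qquad |f'(x)|=\sum_{a\in A_k}\frac1{|x-a|^2}.
\]

For $z\in X$, let $b$ be a point of $n^{-1}\Z[i]$ nearest to $z$. Divide the
rest of this lattice into the square rings
\[
S_j(z)=\{b+(p+iq)/n:\ p,q\in\Z,\ \max(|p|,|q|)=j\}\qquad(j\ge1).
\]
The ring $S_j(z)$ has $8j$ points. The real and imaginary parts of $z-b$ have
modulus at most $1/(2n)$, so
\begin{equation}\label{ring}
\frac{j}{2n}\le|z-a|\le\frac{3j}{n}\qquad(a\in S_j(z)).
\end{equation}

By (\ref{ring}), only rings with $j\le4n$ can meet $A_k$. If $b\in A_k$, then
$|z-b|\ge r_k$ because $z\in X$. Hence
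\[
|f|_X\le\frac1{r_k}+\sum_{j=1}^{4n}8j\cdot\frac{2n}{j}=(3\cdot2^k+64)\,n^2 .
\]
On the other hand, if $j\le tn$ and $a\in S_j(x)$, then (\ref{ring}) gives
$|a|\le|x|+3t=1-3t\le1-2/k$. These rings therefore lie wholly in $A_k$, and
\[
|f'(x)|\ge\sum_{1\le j\le tn}8j\cdot\frac{n^2}{9j^2}\ge\frac89\,n^2\log(tn).
\]
Thus
\[
\frac{|f'(x)|}{|f|_X}\ge\frac89\cdot\frac{3^k\log2+\log t}{3\cdot2^k+64},
\]
which tends to infinity with $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have seen that $\T\subseteq X$ and that the holes have finite sum of radii.
Deleting only the maximal holes gives the same set, so $X$ is a classical Swiss
cheese by Lemma \ref{nested}. Lemma \ref{integral} gives (\ref{bound}).

Finally, let $d$ be a bounded point derivation at $x\in X$. Each $f\in R_0(X)$
can be written as $f(x)+f'(x)(z-x)+(z-x)^2h$ with $h\in R_0(X)$. Since $d$
annihilates constants and products of two functions vanishing at $x$, we obtain
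$d(f)=f'(x)\,d(z)$. Lemma \ref{unbounded} now forces $d(z)=0$. So $d$ vanishes
on $R_0(X)$, and hence on $R(X)$.
\end{proof}

\section{Open questions}

We know of no answer to either of the following questions. The second is from
\cite{F}.
\begin{enumerate}
\item Is $R(X)$ regular for the explicit sets $X$ of Section 2? Regularity away
from $\T$ is the extra property used in \cite[Section 3]{F} to build a further
example, not treated here, in which every point is a peak point.
\item Is there a compact plane set $X$ for which $R(X)$ is weakly amenable and
different from $C(X)$?
\end{enumerate}

\begin{thebibliography}{9}

\bibitem{BCD} W. G. Bade, P. C. Curtis, Jr. and H. G. Dales, Amenability and
weak amenability for Beurling and Lipschitz algebras, {\it Proc. London Math.
Soc.} 55 (1987), 359--377.

\bibitem{F} J. F. Feinstein, A counterexample to a conjecture of S. E. Morris,
{\it Proc. Amer. Math. Soc.} 132 (2004), 2389--2397; arXiv:math/0310179.

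\bibitem{FH} J. F. Feinstein and M. J. Heath, Swiss cheeses, rational
approximation and universal plane curves, {\it Studia Math.} 196 (2010),
289--306; arXiv:1501.04008.

\bibitem{FMY} J. F. Feinstein, S. Morley and H. Yang, Swiss cheeses and their
applications, in {\it Function Spaces in Analysis}, Contemp. Math. 645, Amer.
Math. Soc., 2015; arXiv:1412.6406.

\bibitem{Ha} A. P. Hallstrom, On bounded point derivations and analytic
capacity, {\it J. Functional Analysis} 4 (1969), 153--165.

\bibitem{He} M. J. Heath, A note on a construction of J. F. Feinstein,
{\it Studia Math.} 169 (2005), 63--70.

\bibitem{I} A. J. Izzo, A sharper Swiss cheese, arXiv:2211.14684.

\bibitem{W} J. Wermer, Bounded point derivations on certain Banach algebras,
{\it J. Functional Analysis} 1 (1967), 28--36.

\end{thebibliography}

\medskip\noindent
Mathematics Subject Classification: 46J10, 46H20, 30E10

\end{document}
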